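# Treewidth Costs More than Pathwidth for Counting Pure Nash Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pure Nash equilibria (PNEs) of a graphical game with $\alpha$ strategies and out-degree $\Delta$ can be counted with parameter dependence $\alpha^{\lfloor\Delta/2+1\rfloor \mathrm{pw}}$ on a path decomposition of width $\mathrm{pw}$. Lampis and Lu [ESA 2026] obtained a worse bound for treewidth and asked for evidence that the two parameters really differ. We give such evidence for the counting problem, against arbitrary algorithms.

For $\Delta=3$ we show that the pathwidth bound carries over to treewidth when $\alpha=2$. If it carried over for any $\alpha\ge3$, then $k$-cliques in $N$-vertex graphs could be counted in time $N^{0.735k+O(1)}$, whereas the matrix multiplication bound $\omega\le 9/4$ gives the constant $0.75$. If it carried over for any odd $\Delta\ge3$ and sufficiently large $\alpha$, then Set Cover with sets of arbitrary size could be solved in time $(2-\varepsilon)^n$. The same phenomenon occurs in a classical graph problem: proper 3-edge-colorings can be counted with dependence $3^{\mathrm{pw}}$, but dependence $3^{\mathrm{tw}}$ would let us count $k$-cliques in time $N^{0.713k+O(1)}$. Our main tool is to run the laser method as a fine-grained reduction. For deciding whether a PNE exists we obtain a separation only under a separate, less established assumption.

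## 1 Introduction

In a graphical game [13] the players are the vertices of a digraph, and the payoff of a player depends only on her own strategy and on those of her out-neighbors. We write PNE$(\alpha,\Delta)$ for the problem of deciding whether such a game has a pure Nash equilibrium, when each player has at most $\alpha$ strategies and at most $\Delta$ out-neighbors. We write #PNE$(\alpha,\Delta)$ for the problem of counting these equilibria. Both can be solved by dynamic programming over a tree decomposition [10, 12].

Define the *treewidth base* of a problem as the infimum of all $\beta>1$ for which it can be solved in time $\beta^{\mathrm{tw}}$ times a polynomial, given a tree decomposition of width $\mathrm{tw}$. Define the *pathwidth base* in the same way. Lampis and Lu [15] proved that these bases are at most $\alpha^{\lfloor 2\Delta/3+1\rfloor}$ and $\alpha^{\lfloor\Delta/2+1\rfloor}$, respectively. Their algorithms solve a constraint satisfaction problem (CSP) whose solutions are the equilibria, so the bounds also hold for counting. For odd $\Delta\ge 3$ they showed that the pathwidth bound is optimal under the pw-SETH [14]. Their main open question is whether the gap between the two bases is real.

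The question matters beyond games. A tree decomposition differs from a path decomposition only by its join nodes, and experience says that joins can be made free. Fast subset convolution, for example, removed the gap for Dominating Set and many other problems [22]. There are problems that are fixed-parameter tractable by pathwidth and W[1]-hard by treewidth [3]. But we know of no earlier natural problem with single-exponential algorithms for both parameters whose two bases were shown to differ.

**Our results.** We start from two problems whose best algorithms are algebraic.

The first is *Triangle-#SAT*. The input consists of CNF formulas $\phi_1(X,Y)$, $\phi_2(Y,Z)$, $\phi_3(Z,X)$, where $X,Y,Z$ are disjoint sets of $n$ variables each. The width and number of clauses are unrestricted. The task is to count the assignments that satisfy all three formulas. Let $\tau$ be the infimum of all $c$ for which this can be done in time $2^{3cn}$ times a polynomial. Multiplying the truth tables as matrices gives $\tau\le\omega/3$, and $\omega\le9/4$ by [19]. Hence $\tau\le 3/4$.

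> **Triangle Hypothesis.** $\tau\ge0.735$.

Counting $k$-cliques in an $N$-vertex graph is a special case with $3n\le(k+2)\lceil\log N\rceil$: split the $k$ vertices into three groups, and forbid each non-adjacent pair by a clause. If the hypothesis fails, $k$-cliques can therefore be counted in time $N^{0.735k+O(1)}$, which the algorithm of Nešetřil and Poljak [18] would achieve only with $\omega\le2.205$. The hypothesis follows from the $k$-Clique conjecture [1] unless $\omega<2.205$, and it would survive a small improvement to that algorithm.

**Theorem 1.** *Let $\beta$ be the treewidth base of #PNE$(\alpha,3)$.*

1. *If $\alpha=2$, then $\beta\le4$.*
2. *If $\alpha\ge3$, then $\beta\ge\alpha^{49\tau/18}$. If moreover $\alpha$ is a perfect square, then $\beta\ge\alpha^{17\tau/6}$.*

*Hence, under the Triangle Hypothesis, $\beta$ exceeds the pathwidth bound $\alpha^2$ if and only if $\alpha\ge3$.*

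The second problem is Set Cover with $n$ elements and $M$ sets of arbitrary size.

> **Set Cover Hypothesis.** For no $\varepsilon>0$ can Set Cover be solved in time $(2-\varepsilon)^nM^{O(1)}$.

**Theorem 2.** *Assume the Set Cover Hypothesis. For every odd $\Delta\ge3$ there is a positive $\delta=\Omega(1/(\Delta\log^2\Delta))$ such that, for all sufficiently large $\alpha$, the treewidth base of #PNE$(\alpha,\Delta)$ is at least $\alpha^{\lfloor\Delta/2+1\rfloor+\delta}$. For $\Delta=3$ one can take $\delta=0.088$.*

The separation does not depend on the freedom to design payoff matrices.

**Theorem 3.** *Counting the proper 3-edge-colorings of a graph has pathwidth base at most $3$ and treewidth base at least $(3\cdot2^{1/12})^{4\tau/3}$. The latter exceeds $3$ if $\tau\ge0.7126$, exceeds $3.1$ under the Triangle Hypothesis, and exceeds $3.178$ if $\tau=3/4$.*

The reductions behind these theorems use subtraction, so they do not apply to the decision problem studied in [15]. For that problem we prove a weaker result. Let $\sigma_\Delta$ be the infimum of all $c$ for which the satisfiability of $\phi_1\wedge\phi_2\wedge\phi_3$ can be decided in time $2^{cn}$ times a polynomial, when $|Y|=\Delta n$ and $|X|=|Z|=n$.

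**Theorem 4.** *For every odd $\Delta\ge3$, the treewidth base of PNE$(4,\Delta)$ is at least $2^{\sigma_\Delta}$.*

The pathwidth base is at most $2^{\Delta+1}$. So the two bases differ unless this unbalanced problem can be solved in time essentially linear in the size of its truth tables. Rectangular matrix multiplication gives only $\sigma_\Delta\le\Delta+1+\frac1{4\Delta}$ [2].

**Techniques.** A single join node suffices. Consider a bag of $m$ vertices, each with neighbors in all three branches at the node. Each vertex imposes a relation $T$ on the information arriving from the three branches, so the join evaluates the Kronecker power $T^{\otimes m}$ on three tables. We show that the branches can produce any tables computable by a short sequence of local linear operations with little extra memory. In particular, they can change the basis of a table. An algorithm for the graph problem can then be substituted for $T^{\otimes m}$ in tensor identities, even if the algorithm is not itself algebraic.

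For 3-edge-coloring, $T$ is a form of the small Coppersmith–Winograd tensor, whose powers contain many independent matrix products [9]. As in Schönhage's proof of the asymptotic sum inequality [21], fast matrix multiplication assembles these into one large product, which we use to count triangles. For games, all three branches can read the strategies of the players in the bag. These strategies index independent copies of the rest of the join, and we must make full use of them to exceed the pathwidth bound. In Theorem 1 the copies again become one matrix product. In Theorem 2 they become the terms of an inclusion–exclusion formula.

**Other related work.** Matrix multiplication was used to speed up joins by Dorn [11]. The link between Set Cover and Kronecker powers of tripartition tensors is due to Björklund and Kaski [4] and Pratt [20]; see also [5]. Section 4.2 follows Pratt's reduction and adds the memory bound and the inclusion–exclusion part. Our copying gadget and our use of matching pennies come from [15]. Interpolation for edge colorings was developed in [7].

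Recent preprints refute the ETH and the SETH (see [16]) and the Set Cover Conjecture for sets of bounded size [8]. Our hypotheses bound neither clause width nor set size and, as far as we know, are not contradicted by this work.

**Paper organization.** Section 2 gives definitions. Section 3 embeds Kronecker powers into games. Section 4 proves Theorems 1, 2 and 4, and Section 5 proves Theorem 3. Section 6 lists open problems.

## 2 Preliminaries

We write $[N]=\{0,\dots,N-1\}$. Logarithms are binary unless a base is shown, and $H$ is the binary entropy. Algorithms may be randomized with bounded error. A player *watches* her out-neighbors. A PNE is a profile in which every player plays a best response. Widths of a game refer to its underlying undirected graph.

A *tensor* is a function $T:I_1\times I_2\times I_3\to\mathbb Q$ on finite sets. We identify a ternary relation with its indicator function. For $f_j:I_j\to\mathbb Q$ put
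$$T(f_1,f_2,f_3)=\sum_{a,b,c}T(a,b,c)f_1(a)f_2(b)f_3(c).$$
We use $\otimes$ for the Kronecker product and $\oplus$ for the direct sum. We write $S\le T$ if there are rational matrices $A_j$ with $S(f_1,f_2,f_3)=T(A_1f_1,A_2f_2,A_3f_3)$ for all $f_j$. This holds, for example, if $S$ arises from $T$ by deleting indices.

We need three relations:

- $E_N$ is the equality relation on $[N]^3$.
- $\mathrm{MM}_q=\{((i,j),(j,l),(l,i)):i,j,l\in[q]\}$.
- $P$ consists of the six triples of distinct elements of $[3]$.

Up to renaming indices, $E_N\otimes S$ is the direct sum of $N$ copies of $S$, and $\mathrm{MM}_q\otimes\mathrm{MM}_{q'}=\mathrm{MM}_{qq'}$.

We use two known results. The first restates $\omega\le9/4$; the exponent is the same over $\mathbb Q$ as over $\mathbb C$ [21].

**Theorem 5** ([19]). *For every $\eta>0$ there is $c>0$ such that, for every $N\ge1$, we have $\mathrm{MM}_q\le E_N$ for some $q\ge cN^{1/(9/4+\eta)}$.*

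**Theorem 6** ([9, Section 6]). *A set of size $3s$ has $(27/4)^{s-o(s)}$ partitions $(A_i,B_i,C_i)$ into parts of size $s$ such that $A_i\cup B_j\cup C_l$ is the whole set only if $i=j=l$.*

We describe exponentially large tables succinctly as follows.

**Definition 7.** A *program* is a sequence of *gates* acting on *registers*. Each register has a finite domain of size at least two. It is created by one gate and is *live* until a later gate consumes it. Registers that are never consumed are the *outputs*. A gate is an explicit table giving a rational number for each assignment to the registers it consumes and creates.

The program computes the function of its outputs obtained by multiplying the gate entries and summing over all other registers. Its *size* is its bit length. Its *load* is the maximum, after any gate, of the product of the domain sizes of the live registers.

Gates with entries in $\{0,1\}$ can guess, update and test values. A gate reads a register by consuming it and creating a copy. For example, the indicator of a CNF on $n$ variables has a polynomial-size 0/1 program of load $2^{n+1}$: guess the variables, then scan each clause with one flag.

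**Definition 8.** Let $T$ be a tensor and $d=\max_j|I_j|$. An *instance of order $m$* for $T$ consists of programs for three functions $f_j:I_j^m\to\mathbb Q$, with one output per coordinate, of total size $L$ and each of load at most $d^mL$. Its *value* is $T^{\otimes m}(f_1,f_2,f_3)$. A number $\beta>1$ is *feasible* for $T$ if, for every $\varepsilon>0$, the value can be computed in time $\beta^{(1+\varepsilon)m}L^{O(1)}$.

## 3 From Kronecker powers to games

We first turn programs into CSPs and then turn these CSPs into games. Both steps must preserve the width up to a factor $1+\varepsilon$. An additive $O(\log L)$ is harmless, since it costs only a polynomial factor in time. Hidden constants may depend on $\varepsilon$, $\alpha$ and the fixed tensor.

### 3.1 Spiders

Let $T\subseteq[\alpha]^{a_1}\times[\alpha]^{a_2}\times[\alpha]^{a_3}$. A *$T$-spider* of order $m$ and width $W$ is a CSP over $[\alpha]$ with three variable-disjoint *legs*. Each leg has constraints of arity at most three and a path decomposition with bags of size at most $W$. The first bag of leg $j$ consists of $m$ disjoint tuples of $a_j$ variables, called *ports*. The only other constraints require, for each $i$, that the $i$-th ports of the three legs satisfy $T$.

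**Lemma 9.** *Fix $T$ as above and $\varepsilon>0$. Given programs for $f_1,f_2,f_3$ of total size $L$ and load at most $\Lambda$, we can compute $T^{\otimes m}(f_1,f_2,f_3)$ in polynomial time from the numbers of solutions of $T$-spiders of order $m$ and width $(1+\varepsilon)\log_\alpha\Lambda+O(\log L)$. For 0/1 programs, it equals the number of solutions of one such spider.*

*Proof.* We first change all domains to $[\alpha]$. Let $K=\lceil\alpha^{1/\varepsilon}\rceil$. We maintain a partition of the live registers into *packs*. The volume of a pack is the product of its domain sizes. A register with domain size at least $K$ forms its own pack. The other registers are grouped greedily into packs of volume less than $K^2$, of which at most one has volume less than $K$.

A pack of volume $D$ is stored as a mixed-radix number, written in $\lceil\log_\alpha D\rceil$ new registers with domain $[\alpha]$. If $D\ge K$, this is at most $(1+\varepsilon)\log_\alpha D$ registers. So at most $(1+\varepsilon)\log_\alpha\Lambda+1$ new registers are live at any time.

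To simulate a gate, open the packs containing the registers it consumes, and the pack of volume less than $K$ if there is one. Repack their remaining registers together with the created ones. The new gate has the old entry if all encodings are valid and agree on the untouched registers, and has entry zero otherwise. The old gate has at most $L$ entries and hence at most $\log L$ registers. The new gate thus has $O(\log L)$ registers and polynomial size. The output domains have sizes that are powers of $\alpha$, so the final digits are exactly the coordinates of the outputs.

Next, clear denominators gate by gate. The value becomes an integer of absolute value $2^{L^{O(1)}}$. By Chinese remaindering it suffices to compute it modulo polynomially many primes $p\le L^{O(1)}$. For each $p$, replace all entries by their residues in $[p]$. For 0/1 programs we skip this step.

Consider a gate with registers $z=(z_1,\dots,z_r)$ and entries $g(z)$. Form a list $s^1,\dots,s^N$ in which each assignment $s$ occurs $g(s)$ times. Introduce variables $b_0,\dots,b_N$ with constraints $0=b_0\le b_1\le\dots\le b_N=1$. For every $t$ and $i$, add the constraint
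$$b_{t-1}<b_t\ \Longrightarrow\ z_i=s^t_i.$$
An assignment to $z$ extends to a solution in exactly $g(z)$ ways.

For this gate we use a sequence of bags containing the registers live before or after it and two consecutive variables $b_t$. Concatenate these sequences, append a bag with the outputs, and reverse the order. Doing this for each program gives the three legs. ∎

### 3.2 Games

Let $\Delta=2\ell+1$ with $\ell\ge1$, so that the pathwidth bound is $\alpha^{\ell+1}$. A player at the join will watch $\ell$, $\ell$ and $1$ players in the three legs, and all legs will read her strategy.

She has no out-arc to spare and always has some best response, so she cannot simply reject a bad triple. We let her enforce an inequality instead, and make all these inequalities tight with a global counter. Call a relation $R$ *additive* if there are integer-valued functions $w_1,w_2,w_3$ with
$$R=\{(a,b,c):w_1(a)+w_2(b)+w_3(c)=0\}.$$

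**Lemma 10.** *Let $\alpha\ge2$, let $R\subseteq[\alpha]^\ell\times[\alpha]^\ell\times[\alpha]$ be additive, and let $T=E_\alpha\otimes R$. For every $\varepsilon>0$, the value of an instance of order $m$ for $T$ can be computed in polynomial time from the answers to instances of #PNE$(\alpha,2\ell+1)$ with tree decompositions of width $(1+\varepsilon)m+O(\log L)$. For 0/1 programs, the value is the sum of these answers.*

*In particular, every number above the treewidth base of #PNE$(\alpha,2\ell+1)$ is feasible for $T$.*

*Proof.* Define
$$T'=\bigl\{((x,a),(x,b),(x,c)):\ x\in[\alpha],\ (-1)^x\bigl(w_1(a)+w_2(b)+w_3(c)\bigr)\ge0\bigr\}.$$
Let $f_j^s$ agree with $f_j$ on the arguments $(x_i,a_i)_{i\le m}$ with $\sum_i(-1)^{x_i}w_j(a_i)=s$, and vanish elsewhere. A program for it needs one more register, of domain size $O(m)$. Nonnegative numbers sum to zero only if they all vanish, so
$$T^{\otimes m}(f_1,f_2,f_3)=\sum_{s_1+s_2+s_3=0}T'^{\otimes m}(f_1^{s_1},f_2^{s_2},f_3^{s_3}).$$
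Only the $O(m^2)$ terms with $|s_j|=O(m)$ can be nonzero. By Lemma 9, it remains to count the solutions of a $T'$-spider of width $W=(1+\varepsilon)(\ell+1)m+O(\log L)$. We construct a game with the same number of PNEs.

*Checkers.* We enforce a constraint on at most three players using new players $u,u',u''$, each of whom has a unique best response.

- Player $u$ watches the constrained players. She plays $0$ if the constraint holds and $1$ otherwise.
- Player $u''$ copies $u'$.
- Player $u'$ plays $0$ if $u$ does. Otherwise she plays the strategy of $u''$ plus one, modulo $\alpha$.

These three players have exactly one stable profile if the constraint holds, and none otherwise.

*Legs.* Refine the decomposition of each leg so that consecutive bags differ in at most one variable and each constraint is assigned to its own bag containing it. Take $G=\max\{m,\lceil W/(\ell+1)\rceil\}$ *groups* of $\ell+1$ *slots* each. Place the $i$-th port in group $i$, and give every later variable a slot that is free when the variable is introduced.

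For every bag create a *row* with one player per slot. Unless stated otherwise, a row player has constant payoff and watches nobody. Checkers enforce the constraint assigned to the bag, and fix the unused slots of the first row to $0$.

We force consecutive rows to agree on every slot except that of a newly introduced variable. In the group containing this slot we use equality checkers. In every other group, with players $y_0,\dots,y_\ell$ in the earlier row and $y'_0,\dots,y'_\ell$ in the later row, we use the pivot gadget of [15]. The *pivot* $y_0$ watches the other $2\ell+1$ players. Her unique best response is $y'_0$ if $y_i=y'_i$ for all $i\ge1$, and $y'_0+1 \bmod \alpha$ otherwise. Together with a checker for $y_0=y'_0$, this enforces exactly the equality of the two tuples.

*Center.* For each $i$ create a player $v_i$. Checkers force her strategy $x$ to equal the first coordinate of each of the three $i$-th ports, as represented in the first rows. She watches their other $2\ell+1$ coordinates $(a,b,c)$, and her payoff is $(-1)^x(w_1(a)+w_2(b)+w_3(c))$. Strategies of both parities exist, so she plays a best response exactly when this payoff is nonnegative. The PNEs are therefore in bijection with the solutions of the spider.

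*Width.* Start from the bag $\{v_1,\dots,v_m\}$ and attach one path per leg. The *anchors* for a row are the players of the preceding row that watch one of its players or share a checker with one. For the first row, the anchors are the $v_i$. Each group has at most one anchor, except for at most one group with $\ell$ anchors.

Suppose the current bag holds the anchors for a row. Add the at most three players of the row's constraint and their checker, and keep them until the row is finished. Then handle the groups one at a time. Add the group's $\ell+1$ players and the checkers that fix them or link them to the anchors. Then drop these checkers and the group's old anchors, and retain only those new players that are anchors for the next row or belong to the constraint. This covers all arcs with bags of size $G+O(\ell)\le(1+\varepsilon)m+O(\log L)$. ∎

## 4 Lower bounds for equilibria

By Lemma 10, it suffices to find additive relations $R$ for which $E_\alpha\otimes R$ has no small feasible number.

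### 4.1 Degree three

The next lemma takes the kind of decomposition normally used to bound $\omega$ from above and turns it into a lower bound on feasible numbers.

**Lemma 11.** *Let $\rho>1$. Suppose that for infinitely many $r$ there are $N,Q$ with $E_N\otimes\mathrm{MM}_Q\le T^{\otimes r}$ and $NQ^{9/4}\ge\rho^{r-o(r)}$. Then every feasible $\beta$ for $T$ satisfies $\beta\ge\rho^{4\tau/3}$.*

*Proof.* Fix $\eta>0$. Apply Theorem 5 to $E_N$, multiply by $\mathrm{MM}_Q$, and round the matrix size down to a power of two. This gives $\mathrm{MM}_{2^e}\le T^{\otimes r}$ with
$$e\ge\frac{(r-o(r))\log\rho}{9/4+\eta}.$$
Fix a large such $r$, and let $A_1,A_2,A_3$ be the matrices witnessing this relation. They have constant size. They are injective, since the trilinear form $\mathrm{MM}_{2^e}$ is nondegenerate in each argument. Hence $4^e\le d^r$, with $d$ as in Definition 8.

Take an instance of Triangle-#SAT, padded with variables forced to zero so that $n=en'$. Split each of $X,Y,Z$ into $n'$ blocks of $e$ bits, and let $g_j$ be the indicator of $\phi_j$. The number of satisfying assignments is
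$$\mathrm{MM}_{2^e}^{\otimes n'}(g_1,g_2,g_3)=T^{\otimes rn'}\bigl(A_1^{\otimes n'}g_1,\ A_2^{\otimes n'}g_2,\ A_3^{\otimes n'}g_3\bigr).$$
A program for $A_j^{\otimes n'}g_j$ first computes $g_j$. It then applies $n'$ gates given by $A_j$, each consuming $2e$ bits and creating $r$ outputs. Its size is polynomial and its load is at most $2d^{rn'}$.

We can therefore count in time $\beta^{(1+\varepsilon)rn/e}$ times a polynomial, for every $\varepsilon>0$. Thus $3\tau\le(r/e)\log\beta$. Letting $r\to\infty$ and $\eta\to0$ gives $3\tau\log\rho\le\frac94\log\beta$. ∎

**Lemma 12.** *The hypothesis of Lemma 11 holds in the following cases:*

1. *for $P$, with $\rho=3\cdot2^{1/12}$;*
2. *for $\mathrm{MM}_q\oplus E_t$, with $\rho=q^{9/4}+t$, where $q\ge2$ and $t\ge0$;*
3. *for $E_\alpha\otimes R$ with the number $\alpha\rho$, whenever it holds for $R$ with $\rho$.*

*Proof.* (1) This is the argument of [9]. Let $r=3s$ and take the $N$ partitions of Theorem 6. In $P^{\otimes r}$ keep only the first indices $x\in[3]^r$ whose set of zeros is some $A_i$. Restrict the second indices $y$ and third indices $z$ likewise, using the $B_i$ and the $C_i$.

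In a triple of $P^{\otimes r}$ the three zero sets form a partition. What remains is therefore a direct sum with one summand for each $i$. That summand requires $y=3-x$ on $C_i$, $z=3-y$ on $A_i$, and $x=3-z$ on $B_i$, with values in $\{1,2\}$. It is a copy of $\mathrm{MM}_{2^s}$. Finally, $(27/4)^s\,2^{9s/4}=\rho^{3s}$.

(2) The $r$-th power is the direct sum, over $j$, of $\binom rjt^{r-j}$ copies of $\mathrm{MM}_{q^j}$. By the binomial theorem, some $j$ has $\binom rjt^{r-j}q^{9j/4}\ge\rho^r/(r+1)$.

(3) The factor $E_\alpha^{\otimes r}$ multiplies $N$ by $\alpha^r$. ∎

*Proof of Theorem 1.* We begin with the lower bounds. For $\alpha=3$ take $R=P$. It is additive, being defined by $2^a+2^b+2^c-7=0$. Lemma 12 gives $\rho=3\cdot4^{1/24}\ge\alpha^{25/24}$.

For $\alpha\ge4$ let $q=\lfloor\sqrt\alpha\rfloor$ and take $R=\mathrm{MM}_q\oplus E_{\alpha-q^2}$. Name the $\alpha$ symbols by the pairs in $[q]^2$ and the pairs $(i,i)$ with $q\le i<q+\alpha-q^2$. All entries of these pairs lie in $[\alpha]$. Hence $((i,j),(j',l),(l',i'))\in R$ if and only if
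$$(i-i')+\alpha(j'-j)+\alpha^2(l'-l)=0,$$
so $R$ is additive. Here $\rho=q^{9/4}+\alpha-q^2$, which equals $\alpha^{9/8}$ if $\alpha$ is a square. In general $\alpha\le2q^2\le q^3$, so
$$\frac\rho\alpha=1+\frac{q^2}\alpha\,(q^{1/4}-1)\ \ge\ \frac{1+q^{1/4}}2\ \ge\ q^{1/8}\ \ge\ \alpha^{1/24}.$$
Lemmas 10–12 with $\ell=1$ give $\beta\ge(\alpha\rho)^{4\tau/3}$, which proves both lower bounds.

Now let $\alpha=2$. For a player $v$ and a strategy $x_v$, the condition that $x_v$ is a best response is a $2\times2\times2$ tensor in the strategies $y_1,y_2,y_3$ of her out-neighbors. If she has fewer than three, we add dummy arguments and fix them to $0$. A generic tensor of this format has rank two, so every such tensor has border rank at most two. By [6, Theorem 20.24], there are Laurent polynomials $F_{v,i}(x_v,j,y_i)$ in an indeterminate $z$, with algebraic coefficients, such that
$$\sum_{j\in[2]}\ \prod_{i=1}^3F_{v,i}(x_v,j,y_i)=[x_v\text{ is a best response to }y]+O(z).$$
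Only $256$ tensors can occur, so these identities can be fixed in advance over a single number field.

Give each player the four-valued state $(x_v,j_v)$. The product of all factors $F_{v,i}$, summed over all states, has the number of PNEs as its constant term. Each factor depends on a single player or on the two ends of an arc. Standard dynamic programming on the given decomposition computes the sum with $4^{\mathrm{tw}}$ times polynomially many ring operations, on operands of polynomial size. ∎

### 4.2 All odd degrees

For larger $\Delta$ the third leg receives little information. We give it a small share of a set cover. The other two legs then each cover slightly less than half of the universe, so their tables avoid the middle layer of the subset lattice.

*Proof of Theorem 2.* Let $\Delta=2\ell+1$. Choose a rational $\theta\in(0,1/3]$ such that
$$\ell H(\theta)\le h,\qquad\text{where }h=H\bigl(\tfrac{1-\theta}2\bigr)<1.$$
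We can take $\theta=\Omega(1/(\Delta\log\Delta))$, and $\theta=1/3$ if $\ell=1$.

For large $\alpha$, let $b$ be the largest integer such that $bh\le\ell\log\alpha$ and the numbers $b_1=b_2=(1-\theta)b/2$ and $b_3=\theta b$ are integers. Put $g=\lfloor\log\alpha\rfloor$. The set $[b]$ has at most $2^{bh}\le\alpha^\ell$ subsets of size at most $b_1$, and at most $2^{bH(\theta)}\le\alpha$ subsets of size at most $b_3$.

Encode the subsets of size $b_1$ injectively in $[\alpha]^\ell$, and those of size $b_3$ in $[\alpha]$. Let $R$ consist of the triples that encode a partition of $[b]$. This relation is additive: give a subset $S$ weight $\sum_{i\in S}4^i$, give unused codes weight $4^b$, and subtract $\sum_{i\in[b]}4^i$ from all weights in the third position.

Let $\beta$ be feasible for $T=E_\alpha\otimes R$. We show that the Set Cover Hypothesis implies
$$\beta\ge2^{b+g}/(b+1)^2.\tag{1}$$
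This suffices. Since $b=(\ell/h)\log\alpha-O(1)$, it gives $\log_\alpha\beta\ge1+\ell/h-o(1)$ as $\alpha\to\infty$. Moreover $\ell/h-\ell\ge\ell(1-h)\ge\ell\theta^2/2$, and $1/H(1/3)>1.0889$. Lemma 10 then yields the theorem.

*Splitting a cover.* Take a Set Cover instance with nonempty universe $U$ and budget $t$, where $1\le t\le M$. By adding fewer than $b+g$ new elements to every set, assume $|U|=n=(b+g)m$. Split $U$ into $U_0$ of size $gm$ and $U_1$ of size $bm$. Partition $U_1$ uniformly at random into $m$ blocks of size $b$.

Enumerate all families $F$ of at most two sets and all nonnegative integers with $t_1+t_2+t_3\le t-|F|$. Call $S\subseteq U$ *$j$-admissible* if it meets every block in exactly $b_j$ elements and can be covered by $F$ and at most $t_j$ other sets. Call $(S_1,S_2,S_3)$ *good* if each $S_j$ is $j$-admissible and the union is $U$. A good triple partitions every block and yields a cover of size at most $t$.

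Conversely, take a cover of size at most $t$ and order its sets. Sort $U_1$ by the first set covering each element, and cut this list into intervals of lengths $b_1m,b_2m,b_3m$. Let $F$ consist of the sets that first cover the last elements of the first two intervals. The other sets of the cover lie before, between or after those of $F$, which defines $t_1,t_2,t_3$. Assign each element of $U_0$ to an interval whose sets, together with $F$, cover it. The resulting triple is good with probability
$$\binom b{b_1,b_2,b_3}^{m}\Big/\binom{bm}{b_1m,b_2m,b_3m}\ \ge\ (b+1)^{-2m},$$
by the usual entropy bounds on multinomial coefficients.

*Programs.* Program $j$ maintains an initially empty set $S$. It has one bit for each element of $U_0$ and, for each block, one register holding a subset of size at most $b_j$. It scans the input sets and guesses which ones to use, with a counter allowing at most $t_j$ sets outside $F$. Each element of a used set may be inserted into $S$, subject to the size limits. Finally, the program tests that every block has exactly $b_j$ elements in $S$. This computes a nonnegative function $p_j(S)$ that is positive exactly on the $j$-admissible sets.

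Now replace each bit $a$ for an element of $U_0$ by a bit $x$. The gate has entry $[a\le x]$, multiplied by $(-1)^{1-x}$ if $j=1$. The identity
$$\sum_{x\in[2]}(-1)^{1-x}[a_1\le x][a_2\le x][a_3\le x]=[a_1\vee a_2\vee a_3]$$
shows that equating the new bits of the three programs tests whether $U_0$ is covered. For each block, encode $g$ of these bits as one symbol of $[\alpha]$, and pair this symbol with the code of the block's subset to form an output.

The resulting programs have polynomial size and load at most $2(t+1)\alpha^{(\ell+1)m}$. They form an instance of order $m$ for $T$ with value
$$\sum_{(S_1,S_2,S_3)\text{ good}}p_1(S_1)\,p_2(S_2)\,p_3(S_3).$$
This is nonzero exactly when a good triple exists. With $O((b+1)^{2m})$ random partitions we solve Set Cover in time $\bigl((b+1)^2\beta^{1+\varepsilon}\bigr)^{n/(b+g)}$ times a polynomial. Since $\varepsilon>0$ is arbitrary, (1) follows. ∎

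### 4.3 The decision problem

Without subtraction, we use the strategies of the central players only to share information between two legs.

*Proof of Theorem 4.* Let $\Delta=2\ell+1$ and view each symbol of $[4]$ as two bits. Split $Y$ into $n$ blocks $Y_i$ of $\Delta$ bits. We build an instance of order $n$ whose $i$-th outputs are as follows.

- In the first program, the output holds $Y_i$ and the $i$-th bit of $X$. This takes $\ell+1$ symbols, the first of which holds the first two bits of $Y_i$.
- In the second program, it holds $Y_i$ and the $i$-th bit of $Z$ in the same way.
- In the third program, it holds an unconstrained symbol, followed by the $i$-th bits of $Z$ and $X$.

Let $R$ require that the two copies of each bit outside the first symbols agree. It is additive: give the two copies of the $j$-th such bit weights $2^j$ and $-2^j$. Let $f_j$ be the indicator of $\phi_j$. These functions have 0/1 programs of load at most $2\cdot4^{(\ell+1)n}$, and their value for $E_4\otimes R$ is the number of satisfying assignments.

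By Lemma 10, this number is positive exactly when one of polynomially many games of width $(1+\varepsilon)n+O(\log L)$ has a PNE. Hence $\sigma_\Delta\le\log\beta$ for every $\beta$ above the treewidth base. ∎

## 5 Counting 3-edge-colorings

A vertex of degree three imposes the relation $P$ on the colors of its edges, so the join is already available. What we lack are the constraints inside the legs. We obtain them by interpolation.

**Lemma 13.** *The solutions of a $P$-spider of width $W$ can be counted in polynomial time from the numbers of proper 3-edge-colorings of graphs with tree decompositions of width $W+O(1)$.*

*Proof.* Identify the colors with $\mathbb Z_3$.

*Simplifying the constraints.* Every function on $\mathbb Z_3^3$ is a polynomial. Since $xy=(x+y)^2-(x-y)^2$, it can be computed from constants by the operations $z=-x-y$ and $z=x^2$. Moreover, $z=x^2$ holds exactly when $z\notin\{2,1+x,1-x\}$. So every constraint of a leg can be expressed by disequalities, constraints $x+y+z=0$, and constants, using $O(1)$ uniquely determined auxiliary variables.

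Replace the constants by three global variables required to be pairwise distinct. All constraints are now invariant under permutations of the colors, so this multiplies the number of solutions by six.

*A network.* We build a subcubic graph in which each vertex carries a *signature*, that is, a function of the colors of its edges. The value of this network is the sum, over all assignments of colors to edges, of the product of the signatures.

Each constraint becomes a vertex. Each variable of a leg becomes a path of vertices with signature $E_3$, one attached to each occurrence, in the order of the decomposition. The path of a port starts at its central $P$-vertex. A global variable has one path per leg, and these start at a common $E_3$-vertex. All remaining path ends are closed by vertices of degree one with constant signature $1$. The value is the number of solutions.

Vertices of degree one, disequality vertices and $P$-vertices impose exactly the condition of a proper edge coloring. Call the other vertices *special*. They are of two kinds: $E_3$ and $[x+y+z=0]$.

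*Interpolation.* Let $\zeta=e^{2\pi i/3}$. For $c=(c_0,c_2,c_3)$ define
$$F_c(x_1,x_2,x_3)=\sum_{\xi\in\mathbb Z_3^3:\ \xi_1+\xi_2+\xi_3=0}c_{|\xi|}\,\zeta^{\xi\cdot x},$$
where $|\xi|$ counts nonzero entries. The signatures $P$, $E_3$ and $[x+y+z=0]$ have $c=\frac19(2,-1,2)$, $\frac19(1,1,1)$ and $\frac13(1,0,1)$, respectively. Let $V(c,c')$ be the value when the two kinds of special vertices receive $F_c$ and $F_{c'}$. This is a rational polynomial, homogeneous in $c$ and homogeneous in $c'$. It suffices to find its coefficients.

Let $D_\mu$ be the $3\times3$ matrix that fixes constant vectors and multiplies vectors of sum zero by $\mu$. Subdividing an edge $t$ times inserts the $t$-th power of the disequality matrix, which is $2^tD_{(-1/2)^t}$.

Consider a triangle of $P$-vertices with $D_\mu$ on its three inner edges and $D_\lambda$ on its three outgoing edges. Its signature is $F_c$ with
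$$c=c(\mu,\lambda)=\tfrac1{27}\bigl(8-2\mu^3,\ \ \lambda^2(2\mu-\mu^2-4\mu^3),\ \ 6\lambda^3\mu^2\bigr).$$
To see this, expand the three copies of $P$ as above. Summing over the inner colors leaves the three $\mathbb Z_3$-flows on the triangle with boundary $\xi$, and a common factor $3^3/9^3$. Each nonzero inner edge contributes $\mu$, and each nonzero outgoing edge contributes $\lambda$. A vertex contributes $2$, $-1$ or $2$ according as it meets zero, two or three nonzero edges.

For fixed $n$, the polynomials $c_0^{n-j-l}c_2^jc_3^l$ in $\mu,\lambda$ are linearly independent. Indeed, such a polynomial is homogeneous of degree $2j+3l$ in $\lambda$ and has lowest degree $j+2l$ in $\mu$, and these two numbers determine $(j,l)$.

Replace all special vertices by triangles, using separate subdivision lengths for the two kinds. Counting edge colorings then evaluates $V(c(\mu,\lambda),c(\mu',\lambda'))$, up to a known power of two, at any point whose four coordinates are of the form $(-1/2)^t$ with $t\ge1$. Interpolation on a grid of polynomial size recovers this four-variable polynomial. By linear independence, solving a linear system recovers the coefficients of $V$.

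*Width.* The central bag holds the $m\le W$ central $P$-vertices and the three triangles at which the paths of the global variables start. Along a leg, for each variable of the current bag, keep the most recently reached vertex of its path. If that vertex has become a triangle, keep only the corner from which the path continues. Processing one original constraint needs $O(1)$ further vertices, so all bags have size $W+O(1)$. Subdivided edges are covered by attaching bags of size three. ∎

*Proof of Theorem 3.* By Lemmas 9 and 13, every number above the treewidth base is feasible for $P$. Lemmas 11 and 12 give the lower bound.

For the upper bound we may assume that all degrees are between one and three. Assign every edge to a bag containing both its ends, and list the edges as $e_1,e_2,\dots$ in the order of their bags. Process each vertex at the step of its second edge, or of its only edge if it has degree one. At most two vertices are processed in any step.

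After step $t$, consider an edge $e_s$ between a processed vertex $u$ and an unprocessed vertex $v$. If $s\le t$, it is the first edge of $v$, and we charge it to $v$. If $s>t$, it is the third edge of $u$, and we charge it to $u$. A charged vertex has an edge of index at most $t$ and one of index greater than $t$, so it lies in the bag of $e_t$. No vertex is charged twice. Thus at most $\mathrm{pw}+1$ edges leave the processed set, and dynamic programming over their colors takes time $3^{\mathrm{pw}}$ times a polynomial. ∎

## 6 Conclusion

Under hypotheses about triangle counting and Set Cover, a single join node raises the optimal base for counting pure Nash equilibria. Under the first of them, the same holds for counting 3-edge-colorings. The tight lower bounds in the tradition of [17] are proved on path decompositions and cannot detect this effect.

The main remaining question is whether the separation for the decision problem follows from an established hypothesis. Theorem 4 assumes hardness of an unbalanced problem, and we do not know how to derive this from the balanced case. Our reductions give no separation for even $\Delta$. Finally, it would be interesting to determine the treewidth base of counting 3-edge-colorings. Since $P$ has rank four, the method used for $\alpha=2$ shows that this base is at most $4$, while $\tau=3/4$ would put it above $3.178$.
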